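\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{sta}[thm]{Claim}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Laminar Tight Cut Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cut of a matching covered graph is \emph{tight} when every perfect matching uses exactly one of its edges. Settling a conjecture of Carvalho, Lucchesi and Murty, Chen, Feng, Lu, Lucchesi and Zhang showed that, for every nontrivial tight cut $C$, either a shore of $C$ contains a nontrivial barrier or some 2-separation cut is laminar with $C$. We give a short proof, based on an extremal choice that also locates the 2-separation. The only result used without proof is the Gallai--Edmonds structure theorem. In particular, the theorem of Edmonds, Lov\'asz and Pulleyblank on tight cuts is not assumed, and follows as a corollary.
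\end{abstract}
\end{frontmatter}

\section{Introduction}

Our graphs are finite and loopless, and parallel edges are allowed. Terms not defined here are as in Bondy and Murty~\cite{BM08}.

For a set $X$ of vertices of a graph $G$, write $\overline{X}:=V(G)-X$, and write $N_G(X)$ for the set of vertices of $\overline{X}$ with a neighbour in $X$. The edges between $X$ and $\overline{X}$ form the \emph{cut} $\partial_G(X)$, or simply $\partial(X)$, whose \emph{shores} are $X$ and $\overline{X}$. A cut is \emph{trivial} if one of its shores is a single vertex. Two cuts are \emph{laminar} if a shore of one is contained in a shore of the other. Shrinking $X$ to a vertex $x$ and discarding the edges inside $X$ gives the graph $G/(X\to x)$, whose edges we regard as edges of $G$. We identify a component with its vertex set, call it \emph{odd} or \emph{even} according to its size, and write $o(G)$ for the number of odd components of $G$.

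A connected graph with at least one edge is \emph{matching covered} if every edge lies in a perfect matching. A cut of such a graph is \emph{tight} if it has exactly one edge in each perfect matching. In any graph $G$ with a perfect matching, a \emph{barrier} is a nonempty set $B$ of vertices with $o(G-B)=|B|$; it is \emph{nontrivial} if $|B|\ge 2$.

We need the following part of the Gallai--Edmonds structure theorem.

\begin{thm}[Gallai, Edmonds; see {\cite[Theorem 3.2.1]{LP86}}]
\label{thm:ge}
Let $D$ be the set of those vertices of a graph $F$ that are missed by some maximum matching. Then all components of $F[D]$ are odd, and a maximum matching of $F$ misses exactly $o(F[D])-|N_F(D)|$ vertices.
\end{thm}

The next two propositions are standard (see~\cite{Lov87,LP86}). We include their proofs for completeness.

\begin{pro}
\label{pro:barrier}
Let $G$ be a graph with a perfect matching, and let $B$ be a nonempty set of vertices with $o(G-B)\ge |B|-1$. Then $B$ is a barrier. Every perfect matching has exactly one edge leaving each odd component of $G-B$, and these edges cover $B$. If $G$ is matching covered, then $G-B$ has no even component.
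\end{pro}
\begin{proof}
A perfect matching has an edge from each odd component to $B$, so $o(G-B)\le|B|$. The two sides have the same parity, as $|V(G)|$ is even. Hence they are equal, and those edges use up $B$. If $G$ is connected and $G-B$ has an even component, then some edge joins that component to $B$, and this edge lies in no perfect matching.
\end{proof}

\begin{pro}
\label{pro:tight}
Let $\partial(X)$ be a tight cut of a matching covered graph $G$. Then $|X|$ is odd and $G[X]$ is connected. The graph $G':=G/(X\to x)$ is matching covered, and every cut of $G'$ that is tight in $G$ is tight in $G'$.
\end{pro}
\begin{proof}
Clearly $|X|$ is odd, so $G[X]$ has an odd component. Any other component would be incident with an edge of $\partial(X)$, and a perfect matching through that edge would have two edges in $\partial(X)$. So $G[X]$ is connected.

Each perfect matching of $G$ restricts to one of $G'$. Conversely, a perfect matching of $G'$ with edge $e$ at $x$ extends to one of $G$: add the edges inside $X$ of a perfect matching of $G$ through $e$. Both assertions about $G'$ follow.
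\end{proof}

\subsection{ELP-cuts}

Let $G$ be matching covered. If $B$ is a barrier and $K$ is a component of $G-B$, then $\partial(K)$ is a \emph{barrier cut}. A pair $\{u,v\}$ is a \emph{2-separation} if $G-\{u,v\}$ has at least two components, all even. If $Z$ is the union of some, but not all, of these components, then $\partial(Z+u)$ and $\partial(Z+v)$ are \emph{2-separation cuts}. Cuts of these two kinds are tight. They are known as \emph{ELP-cuts}, because of the following result.

\begin{thm}[Edmonds, Lov\'asz and Pulleyblank~\cite{ELP82}]
\label{thm:elp}
If a matching covered graph has no nontrivial barrier and no 2-separation, then all its tight cuts are trivial.
\end{thm}

The original argument uses linear programming. Graph-theoretic proofs were later found by Szigeti~\cite{Szi02}, by Kita~\cite{Kita15}, and by Carvalho, Lucchesi and Murty~\cite{CLM18}.

\subsection{Laminar ELP-cuts}

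Carvalho, Lucchesi and Murty~\cite{CLM18} conjectured that every nontrivial tight cut $C$ is laminar with some nontrivial ELP-cut. Chen, Feng, Lu, Lucchesi and Zhang proved this in the following form, where a barrier is \emph{$C$-sheltered} if it is contained in a shore of $C$.

\begin{thm}[Main Theorem; Chen et al.~\cite{CFLLZ21}]
\label{thm:main}
For every nontrivial tight cut $C$ of a matching covered graph $G$, there is a $C$-sheltered nontrivial barrier of $G$, or there is a 2-separation cut of $G$ laminar with $C$.
\end{thm}

The proof in~\cite{CFLLZ21} starts from Theorem~\ref{thm:elp} and proceeds by induction and uncrossing. Lu and Dong~\cite{LD26} use the same tools to obtain a characterization of tight cuts that implies the Main Theorem. The simplest earlier proof known to us is that of Zhao and Chen~\cite{ZC21}, which rests on a lemma about barriers quoted from~\cite{CLM18}. They first treat, by a case analysis, the cuts $C=\partial(X)$ having an edge $uv$ for which $G[X]-u$ and $G[\overline{X}]-v$ are both connected. For the other cuts they study the blocks of the shores, create such an edge by a contraction, and lift the resulting barrier or 2-separation back to $G$.

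We show that no such edge is needed. A \emph{lobe} of $C$ is an even component $P$ of $G[Z]-u$, where $Z$ is either shore of $C$ and $u\in Z$. We call $u$ the \emph{root} of $P$ and put
\[
C_P:=C\cap\partial(P).
\]
Thus every edge leaving $P$ belongs to $C_P$ or ends at the root. A lobe $P$ is \emph{minimal} if there is no lobe $Q$, in either shore, with $C_Q\subsetneq C_P$. Every nontrivial tight cut has a minimal lobe (Lemma~\ref{lem:lobe}), so the following statement implies the Main Theorem, and hence Theorem~\ref{thm:elp}.

\begin{thm}
\label{thm:lobe}
Let $C$ be a nontrivial tight cut of a matching covered graph $G$ that has no $C$-sheltered nontrivial barrier. If $P$ is a minimal lobe of $C$, with root $u$, then $N_G(P)$ is a 2-separation, and $\partial(P+u)$ is a 2-separation cut laminar with $C$.
\end{thm}

\begin{exa}
Let $G$ be the union of the complete graphs on $\{u,v,p_1,p_2\}$ and $\{u,v,q_1,q_2\}$, and let $C:=\partial(\{u,p_1,p_2\})$. All barriers of $G$ are trivial, and any two vertices of the same shore form a lobe. The minimal lobes are $\{p_1,p_2\}$ and $\{q_1,q_2\}$, and both yield the 2-separation $\{u,v\}$. The lobe $\{u,p_1\}$ has four neighbours. The only witness that it is not minimal is $\{q_1,q_2\}$, which lies in the other shore.
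\end{exa}

Our argument owes three things to earlier work. Lemma~\ref{lem:shore} is a weak form of the lemma of Carvalho, Lucchesi and Murty mentioned above; their approach in turn builds on Szigeti's. The idea of applying it after deleting the edges from a vertex to its own shore also comes from~\cite{CLM18}. The contraction of the rest of a shore around a lobe is used by Zhao and Chen~\cite{ZC21}. What is new is the comparison of the sets $C_P$ across both shores. It removes the search for a special edge, the analysis of blocks and the division into cases.

Section~\ref{sec:ingredients} contains two lemmas, and Section~\ref{sec:proof} deduces the theorems from them.

\section{Ingredients}
\label{sec:ingredients}

In~\cite{CLM18} the first lemma is obtained, with more information about the barrier, by means of Dulmage--Mendelsohn barriers (see also~\cite[Lemma~1]{ZC21}). We derive the part we need directly from Theorem~\ref{thm:ge}.

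\begin{lem}
\label{lem:shore}
Let $H$ be a graph with a perfect matching. Let $\partial(Z)$ be a nonempty cut of $H$ that meets no perfect matching and whose shores both induce connected subgraphs. Then $H$ has a barrier $B$ such that one shore of $\partial(Z)$ contains $B$ and all odd components of $H-B$.
\end{lem}
\begin{proof}
For each vertex $v$, define
\[
D_v:=\{z\ne v: H-v-z \text{ has a perfect matching}\},\qquad B_v:=N_H(D_v).
\]
The partner of $v$ in a perfect matching lies in $D_v$, so $v\in B_v$. A maximum matching of $H-v$ misses exactly one vertex. By Theorem~\ref{thm:ge}, applied to $H-v$, the set $B_v$ is therefore a barrier of $H$, and $D_v$ is the union of the odd components of $H-B_v$. These components cannot all be matched into a proper subset of $B_v$, so
\begin{equation}
\label{eq:mono}
D_w\subseteq D_v\quad\text{for every } w\in B_v.
\end{equation}

Take an edge $xy\in\partial(Z)$. It lies in no perfect matching, so $D_x$ contains neither $x$ nor $y$. Choose $v$ with $D_v$ minimal subject to $D_v\subseteq D_x$. By~\eqref{eq:mono}, $D_w=D_v$ for every $w\in B_v$. Hence every edge between $B_v$ and $D_v$ lies in a perfect matching.

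Let $K$ be an odd component of $H-B_v$. We claim that $K\cup N_H(K)$ lies in one shore. By symmetry, suppose that $|K\cap Z|$ is odd. Let $f$ be any edge leaving $K$, and take a perfect matching through $f$. This matching has an edge leaving $K\cap Z$. That edge is not in $\partial(Z)$, so it has both ends in $Z$ and leaves $K$. By Proposition~\ref{pro:barrier}, it is $f$. Thus every edge leaving $K$ has both ends in $Z$. Since $H[\overline{Z}]$ is connected and has a vertex outside $K$, namely $x$ or $y$, it follows that $K$ is disjoint from $\overline{Z}$. This proves the claim.

Name the shores so that $B:=B_v\cap Z$ is nonempty. A perfect matching pairs the vertices of $B_v$ with the odd components of $H-B_v$. By the claim, exactly $|B|$ of these components lie in $Z$, and all their neighbours are in $B$. So $B$ is a barrier, and they are the odd components of $H-B$.
\end{proof}

\begin{lem}
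\label{lem:lobe}
A nontrivial tight cut $C=\partial(X)$ of a matching covered graph $G$ has a minimal lobe. Every minimal lobe $P$ satisfies $\emptyset\ne C_P\ne C$.
\end{lem}
\begin{proof}
Let $e\in C$ have end $x$ in $X$. A perfect matching through $e$ matches the nonempty set $X-x$ within itself. Hence any component $Q$ of $G[X]-x$ is a lobe, and $e\notin C_Q$. So minimal lobes exist, and $C_P\ne C$ for each minimal lobe $P$. If $C_P$ were empty, then $P$ would be an even component of $G-u$, where $u$ is its root, contrary to Proposition~\ref{pro:barrier}.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

By Lemma~\ref{lem:lobe}, it suffices to prove Theorem~\ref{thm:lobe}. Suppose then that $G$ has no $C$-sheltered nontrivial barrier. Let $P$ be a minimal lobe, with root $u$, and let $X$ be the shore of $C$ that contains $P$. Using Lemma~\ref{lem:lobe}, fix an edge $e\in C-C_P$ and a perfect matching $M$ of $G$ through $e$.

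The set $X-P$ is odd, and every edge leaving it belongs to $C$ or is incident with $u$. A perfect matching thus has at most two edges in $\partial(X-P)$, and so, by parity, exactly one. By Proposition~\ref{pro:tight}, the graph
\[
G':=G/((X-P)\to t)
\]
is matching covered, and $C$ is tight in $G'$. Let $H$ be obtained from $G'$ by deleting the edges between $t$ and $P$. Then
\[
\partial_H(P)=C_P\qquad\text{and}\qquad \partial_H(t)=C-C_P .
\]
The restriction of $M$ to $G'$ covers $t$ by $e$, so it is a perfect matching of $H$. Every perfect matching of $H$ has an edge of $C$ at $t$, and therefore avoids $C_P$. Finally, $C_P$ is nonempty, and its shores $P$ and $\overline{X}+t$ induce connected subgraphs of $H$. Hence Lemma~\ref{lem:shore} applies to $H$ and $C_P$.

\begin{sta}
\label{sta:b}
For some $b\in\overline{X}$, the vertex $t$ lies in an odd component $K$ of $H-b$ that is disjoint from $P$.
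\end{sta}
\begin{proof}
Let $B$ be the barrier given by Lemma~\ref{lem:shore}, and let $\mathcal{K}$ be the set of the $|B|$ odd components of $H-B$. We use Proposition~\ref{pro:barrier} three times.

If $B$ and the members of $\mathcal{K}$ lay in $P$, then these members would be components of $G-(B+u)$, and $B+u$ would be a $C$-sheltered nontrivial barrier. So they all lie in $\overline{X}+t$.

If no member of $\mathcal{K}$ contained $t$, then they would all be components of $G'-B$. So $B$ would be a barrier of $G'$, with $P$ inside an even component of $G'-B$. This is impossible, as $G'$ is matching covered. Hence $t$ lies in some $K\in\mathcal{K}$, and $B\subseteq\overline{X}$.

The other $|B|-1$ members of $\mathcal{K}$ are components of $G-B$. Thus $B$ is a $C$-sheltered barrier of $G$, and so consists of a single vertex $b$.
\end{proof}

\begin{sta}
\label{sta:all}
The component $K$ contains $\overline{X}-b$.
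\end{sta}
\begin{proof}
Otherwise some component $Q$ of $G[\overline{X}]-b$ is disjoint from $K$. As $t\in K$, no edge of $H$ joins $Q$ to $t$, and so $C_Q\subseteq C_P$. The restriction of $M$ to $H$ avoids $C_P$ and matches $b$ into the odd component $K$. Hence no edge of $M$ leaves $Q$. It follows that $Q$ is even, so it is a lobe with root $b$. The minimality of $P$ now gives
\[
C_Q=C_P .
\]

Let $J:=G[P\cup Q]$. The cut $\partial_J(P)=C_P$ is nonempty, and its shores $P$ and $Q$ induce connected subgraphs. No edge of $M$ leaves $P$ or $Q$, so $M$ contains a perfect matching of $J$. Replacing it by an arbitrary perfect matching of $J$ gives a perfect matching of $G$ that still contains $e$. As $C$ is tight, no perfect matching of $J$ meets $C_P$.

By Lemma~\ref{lem:shore}, $J$ has a barrier $B'$ that lies, together with the $|B'|$ odd components of $J-B'$, in $P$ or in $Q$. In $G$, every edge leaving $P$ ends in $Q+u$, and every edge leaving $Q$ ends in $P+b$. So these odd components are components of $G-(B'+u)$ or of $G-(B'+b)$, respectively. By Proposition~\ref{pro:barrier}, either $B'+u\subseteq X$ or $B'+b\subseteq\overline{X}$ is a nontrivial barrier of $G$, a contradiction.
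\end{proof}

By Claim~\ref{sta:b}, no edge of $H$ joins $P$ to $K$. By Claim~\ref{sta:all}, every edge of $C_P$ therefore ends at $b$. Thus $N_G(P)=\{u,b\}$, and $P$ is an even component of $G-\{u,b\}$. It is not the only component, because $\overline{X}-b$ is nonempty. No component is odd, since otherwise Proposition~\ref{pro:barrier} would rule out the even component $P$. Hence $\{u,b\}$ is a 2-separation, and $\partial(P+u)$ is a 2-separation cut. It is laminar with $C$, since $P+u\subseteq X$. This proves Theorem~\ref{thm:lobe}, and with it the Main Theorem. \qed

\end{document}
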